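\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{satz}{Theorem}
\renewcommand{\thesatz}{\Alph{satz}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hcap}{\operatorname{hcap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title{The set of Schramm--Loewner constants\\ of a multiple slit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the constant weights and the driving functions with which the chordal Loewner equation generates a given union of $n$ slits are determined by $n-3$ ratios of the weights. The weights are Lipschitz functions of these ratios, and the slits need not be disjoint. The number $n-3$ is optimal: for every $n\ge4$ there are $n$ disjoint slits whose set of weights is infinite and has Assouad dimension $n-3$.
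\end{abstract}

\section{Introduction and results}

Loewner's equation turns a simple curve in the upper half--plane $\Ha$ into a real function of one variable. For several curves one must also decide how fast each of them grows, and the simplest rule gives each curve a constant share of the growth. In this paper we determine how much freedom this rule leaves. We begin with some terminology.

\medskip

A \textit{hull} is a bounded, relatively closed set $A\subset\Ha$ such that $\Ha\setminus A$ is a simply connected domain. We write $g_A$ for the conformal map of $\Ha\setminus A$ onto $\Ha$ with $g_A(z)=z+\hcap(A)/z+O(|z|^{-2})$ at infinity. A \textit{slit} is a set $\gamma(0,1]\subset\Ha$, where $\gamma:[0,1]\to\overline\Ha$ is a simple curve with $\gamma(0)\in\R$. Its \textit{tip} is $\gamma(1)$.

By an \textit{$n$--slit} we mean a hull $\Gamma=\Gamma_1\cup\dots\cup\Gamma_n$ formed by $n$ slits, none of which is contained in the union of the others. The slits may share a starting point or an initial arc, so $\Gamma$ is an arbitrary finite forest with $n$ leaves. We call $\Gamma$ \textit{disjoint} if the slits have disjoint closures. The slits are numbered from left to right, that is, in the order of the images of their tips under $g_\Gamma$.

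Let $\hcap(\Gamma)=2T$. A \textit{representation} of $\Gamma$ consists of weights $\lambda_1,\dots,\lambda_n\ge0$ with sum $1$ and continuous driving functions $U_1,\dots,U_n:[0,T]\to\R$, numbered so that $U_1(T)\le\dots\le U_n(T)$, such that the solution of
\begin{equation}\label{loewner}
\dot g_t(z)=\sum_{k=1}^n\frac{2\lambda_k}{g_t(z)-U_k(t)},\qquad g_0(z)=z,
\end{equation}
satisfies $g_T=g_\Gamma$. Following Roth and Schlei\ss inger \cite{RS}, we call the weights \textit{Schramm--Loewner constants} of $\Gamma$. The set of all vectors $\lambda=(\lambda_1,\dots,\lambda_n)$ which occur in this way is denoted by $\Lambda(\Gamma)$.

\begin{satz}[\cite{KSS} for $n=1$, \cite{RS} for $n=2$]\label{thmA}
For $n\le2$, every disjoint $n$--slit has exactly one representation.
\end{satz}

In \cite[Theorem 1.1]{RS} this is stated for all $n$. The proof is written out for two slits, where uniqueness comes down to a scalar differential equation, and the general case is left to an induction. We shall see that the statement has to be modified for $n\ge4$. The two outermost weights are always determined by the others, but the ratios of the inner weights need not be determined by $\Gamma$. For positive $\lambda$ put
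\[
\rho(\lambda):=\Big(\frac{\lambda_3}{\lambda_2},\frac{\lambda_4}{\lambda_3},\dots,\frac{\lambda_{n-1}}{\lambda_{n-2}}\Big)\in\R^{n-3}\quad (n\ge4),\qquad \rho(\lambda):=0\quad(n\le3).
\]
Our first result holds for every $n$ and without any assumption of disjointness or regularity.

\begin{theorem}\label{main}
Let $\Gamma$ be an $n$--slit.
\begin{itemize}
\item[(a)] The set $\Lambda(\Gamma)$ is nonempty and compact. Each $\lambda\in\Lambda(\Gamma)$ has positive entries and belongs to exactly one representation of $\Gamma$.
\item[(b)] There is a constant $C=C(\Gamma)$ such that
\[
|\lambda-\mu|\le C\,|\rho(\lambda)-\rho(\mu)|\qquad\text{for all }\lambda,\mu\in\Lambda(\Gamma).
\]
\end{itemize}
In particular, a representation of $\Gamma$ is uniquely determined by $\rho(\lambda)$.
\end{theorem}

For $n\ge4$, the map $\rho$ is thus a bi--Lipschitz embedding of $\Lambda(\Gamma)$ into $\R^{n-3}$. Hence the Hausdorff, box and Assouad dimensions of $\Lambda(\Gamma)$ are at most $n-3$. (The Assouad dimension of a set is the infimum of all $d$ such that its subsets of diameter at most $R$ contain only $O((R/r)^d)$ points with mutual distances at least $r$, for $0<r\le R$.) Our second result shows that $n-3$ cannot be lowered, even for disjoint slits.

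\begin{theorem}\label{sharp}
For every $n\ge4$ there are a disjoint $n$--slit $\Gamma$, a vector $\lambda\in\Lambda(\Gamma)$, positive numbers $\eta_i\to0$ and a translate $\mathcal L\subset\R^n$ of a lattice of rank $n-3$ such that
\[
\dist\big(\lambda+\eta_i\nu,\Lambda(\Gamma)\big)=o(\eta_i)\qquad\text{for every }\nu\in\mathcal L .
\]
Consequently $\Lambda(\Gamma)$ is infinite, has Assouad dimension $n-3$, and admits no bi--Lipschitz embedding into $\R^{n-4}$.
\end{theorem}

We add three comments.

\begin{remark}[Branched slits]
An unprinted remark in the arXiv source file of \cite{RS} suggests that disjointness can be replaced by the assumption that $\Ha\setminus\Gamma$ is simply connected. Theorem \ref{main} confirms this for $n\le3$, with no condition at the branch points, and gives a substitute for larger $n$. B\"ohm and Schlei\ss inger \cite{BS16} have shown that the Loewner equation can behave badly at a branch point: two parametrizations which are differentiable in Loewner's sense for each slit separately need not be so jointly.
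\end{remark}

\begin{remark}[Earlier work]
Constant weights go back to Prokhorov \cite{Pro}, who treated piecewise analytic slits in the disk. The method of \cite{RS}, see also \cite[\S3.6]{Sch13}, was carried over to the radial Komatu--Loewner equation in \cite{BS15}. Starnes \cite{Sta} extended the existence statement to disjoint hulls with continuous driving functions. These two papers also give the details for two slits or hulls only. Existence is the soft part of Theorem \ref{main}; our concern is the structure of $\Lambda(\Gamma)$. The proofs below use Theorem \ref{thmA} only for $n=1$.

Two of our tools have relatives elsewhere. For equal weights, the system \eqref{ode} describes the common parametrization used for multiple SLE, see for instance \cite{AHP}. Systems of the same form occur in the theory of cost sharing \cite{Spr,WZ}. The linearization \eqref{lin} leads to a finite--dimensional inverse source problem with final data. For parabolic equations such problems are known to have nontrivial kernels \cite{Isa,Kos}.
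\end{remark}

\begin{remark}[What remains open]
The bound $n-3$ is sharp for the Assouad dimension and for bi--Lipschitz embeddings. We do not know whether it is sharp for the Hausdorff dimension, nor whether $\Lambda(\Gamma)$ can contain an arc.
\end{remark}

Here is the plan of the proofs.

\medskip

\textit{Step 1:} For disjoint slits, the positions of the tips solve an ordinary differential equation. A small change of the weights shifts the schedule of the $j$--th slit by some time $v_j$, and $v$ solves a discrete heat equation with a constant source.

\medskip

\textit{Step 2:} If the ratios $\rho$ are kept fixed, this heat equation obeys two maximum principles. They give inequalities for the two outermost tips.

\medskip

\textit{Step 3:} These inequalities survive when a branched $n$--slit is approximated by disjoint ones. Shortly before the time $T$ they yield Theorem \ref{main} (b).

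\medskip

\textit{Step 4:} For suitable driving functions, the map from the source to $v(T)$ has rank $3$. We add rapid oscillations to these driving functions on infinitely many scales. On each scale they create a lattice of solutions near the kernel.

\medskip

Sections 2 and 3 contain Steps 1 and 2. Section 4 deals with branched slits, and Theorem \ref{main} is proved in Section 5. Sections 6 and 7 are devoted to Theorem \ref{sharp}. Throughout, $\one=(1,\dots,1)$, $\lambda(S)=\sum_{j\in S}\lambda_j$, and $e_1,\dots,e_n$ is the standard basis of $\R^n$.

\section{The differential equation for the tips}

Recall from \cite[\S3.4]{Law} or \cite[Lemma 3.1]{RS} that half--plane capacity is strictly increasing and that $\hcap(B)=\hcap(A)+\hcap(g_A(B\setminus A))$ for hulls $A\subset B$. It is also submodular: for subhulls $A$ and $B'\subset B$ of an $n$--slit,
\begin{equation}\label{submod}
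\hcap(A\cup B)-\hcap(B)\le\hcap(A\cup B')-\hcap(B').
\end{equation}

In this section and the next, $\gamma_1,\dots,\gamma_n:[0,\infty)\to\overline\Ha$ are disjoint simple curves. They start at real points $\gamma_1(0)<\dots<\gamma_n(0)$, stay in $\Ha$ afterwards, and satisfy $\hcap\gamma_j(0,s]=2s$. Every disjoint $n$--slit is an initial part of such a system. For $x\in[0,\infty)^n$ let
\[
\Gamma(x):=\bigcup_j\gamma_j(0,x_j],\quad g_x:=g_{\Gamma(x)},\quad F(x):=\tfrac12\hcap\Gamma(x),\quad u_j(x):=g_x(\gamma_j(x_j)).
\]
Then $u(x)$ lies in the chamber $\W:=\{u\in\R^n: u_1<\dots<u_n\}$. Subscripts of $F$ denote partial derivatives. The following formulas are well known from SLE theory, see \cite[\S4.6.1]{Law} and \cite{Dub}.

\begin{lemma}\label{formulas}
The functions $u_j$ are continuous, $F$ is of class $C^1$, and $F_j>0$. For $k\ne j$,
\begin{equation}\label{derivs}
\partial_jg_x(z)=\frac{2F_j}{g_x(z)-u_j},\qquad \partial_ku_j=\frac{2F_k}{u_j-u_k},\qquad F_{jk}=-\frac{4F_jF_k}{(u_j-u_k)^2}.
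\end{equation}
\end{lemma}

\begin{proof}
Let $W_j$ be the driving function of $\gamma_j$ and write $g_x=h_{j,x}\circ g_{\gamma_j(0,x_j]}$. The map $h_{j,x}$ extends by reflection to a neighbourhood of $W_j(x_j)$, and it depends continuously on $x$ by the kernel theorem. Hence $u_j=h_{j,x}(W_j(x_j))$ is continuous. By \cite[Lemma 2.8]{LSW}, $F$ has the right partial derivative $F_j=h_{j,x}'(W_j(x_j))^2>0$. This is continuous in $x$, so $F\in C^1$.

The first formula is the one--slit equation for the image of $\gamma_j$ under $g_x$. It implies $\partial_kh_{j,x}=2F_k/(h_{j,x}-u_k)$ for $k\ne j$. Evaluate this identity and its complex derivative at the point $W_j(x_j)$, which does not depend on $x_k$. This gives the other two formulas.
\end{proof}

Let $x(t)$ be a continuous path with nondecreasing coordinates and $x(0)=0$. In the sense of Stieltjes integrals we have $dg_x=\sum_j2F_j\,dx_j/(g_x-u_j)$ along this path. The poles $u_j$ are distinct. Hence $g_{x(t)}$ solves \eqref{loewner} with $U(t)=u(x(t))$ if and only if $F_j\,dx_j=\lambda_j\,dt$ for all $j$, that is,
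\begin{equation}\label{ode}
F_j(x)\,\dot x_j=\lambda_j\quad(1\le j\le n),\qquad x(0)=0 .
\end{equation}
We consider \eqref{ode} for all $\lambda\in[0,\infty)^n$. Solutions exist by Peano's theorem. They exist for all $t\ge0$, because $x_j\le F(x)=t\sum_k\lambda_k$. For $u\in\W$ define the linear map $L_u$ on $\R^n$ by
\[
(L_uv)_j:=\sum_{k\ne j}\lambda_ka_{jk}(v_k-v_j),\qquad a_{jk}:=\frac4{(u_j-u_k)^2}.
\]

\begin{lemma}\label{dependence}
The solution $x(t;\lambda)$ of \eqref{ode} is unique. It is Lipschitz in $\lambda$, locally uniformly in $(t,\lambda)$. For positive $\lambda$ it is continuously differentiable in $\lambda$, and the derivative of $x_j$ in the direction $(\lambda_1f_1,\dots,\lambda_nf_n)$ is $\dot x_jv_j$, where $U(t)=u(x(t;\lambda))$ and
\begin{equation}\label{lin}
\dot v=f+L_{U(t)}v,\qquad v(0)=0 .
\end{equation}
\end{lemma}

\begin{proof}
The derivatives $F_{jj}$ need not exist, so we use an identity which avoids them. Let $x$ and $y$ be solutions with weights $\lambda$ and $\mu$. Put $\xi=y-x$, $z=x+\theta\xi$ for $0\le\theta\le1$, and $w_j=\xi_j\int_0^1F_j(z)\,d\theta$. We claim that
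\begin{equation}\label{stokes}
\dot w_j=\mu_j-\lambda_j+\sum_{k\ne j}\int_0^1F_{jk}(z)\,(\xi_j\dot z_k-\xi_k\dot z_j)\,d\theta .
\end{equation}
For a smooth function in place of $F$ we have
\[
\partial_t\big(F_j(z)\xi_j\big)-\partial_\theta\big(F_j(z)\dot z_j\big)=\sum_{k\ne j}F_{jk}(z)(\xi_j\dot z_k-\xi_k\dot z_j).
\]
After integration in $\theta$ and $t$, this involves only first derivatives and mixed second derivatives. These are continuous for our $F$, so mollification gives \eqref{stokes}.

Since $|w|$ is comparable to $|\xi|$, Gronwall's lemma yields $|\xi|\le C|\mu-\lambda|$. Now let $\mu_j=\lambda_j(1+\eta f_j)$, divide \eqref{stokes} by $\eta$ and let $\eta\to0$. The coefficients converge uniformly. By \eqref{derivs} and \eqref{ode}, $w/\eta$ tends to the solution of
\[
\dot\omega_j=\lambda_jf_j+\sum_{k\ne j}a_{jk}(\lambda_j\omega_k-\lambda_k\omega_j),\qquad\omega(0)=0 .
\]
With $\omega_j=\lambda_jv_j$ this is \eqref{lin}, and $\xi_j/\eta\to\omega_j/F_j=\dot x_jv_j$. The limit depends continuously on $\lambda$.
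\end{proof}

\begin{lemma}\label{brouwer}
For every $x^*\in(0,\infty)^n$ there is a positive $\lambda$ with sum $1$ such that $x(F(x^*);\lambda)=x^*$.
\end{lemma}

\begin{proof}
Let $T=F(x^*)$. The map $\lambda\mapsto x(T;\lambda)/\sum_jx_j(T;\lambda)$ is a continuous self--map of the closed simplex which sends each face into itself. It therefore has degree one and is onto. So $x(T;\lambda)=cx^*$ for some $c>0$ and some $\lambda$, which must be positive. From $F(cx^*)=T$ we get $c=1$.
\end{proof}

\section{Two maximum principles}

In the next two lemmas, $\lambda$ is positive, $U:[0,T]\to\W$ is any continuous function, and $v$ solves \eqref{lin} with $\sum_j\lambda_jf_j=0$. Since $a_{jk}=a_{kj}$, we have $\sum_j\lambda_jv_j(t)=0$ for all $t$.

\begin{lemma}\label{mp1}
Suppose that $\sum_{j\le l}\lambda_jf_j\ge0$ for all $l$. Then $v_1(t)\ge0\ge v_n(t)$. For $t>0$, the first inequality is strict if $f_1>0$, and the second is strict if $f_n<0$.
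\end{lemma}

\begin{proof}
Let $S_l=\sum_{j\le l}\lambda_jv_j$, so that $S_0=S_n=0$. Fix $0<l<n$. The numbers $\alpha_k=\sum_{j\le l}\lambda_ja_{jk}$ decrease in $k>l$, and the numbers $\beta_j=\sum_{k>l}\lambda_ka_{jk}$ increase in $j\le l$. Summation by parts gives
\begin{align*}
\dot S_l-\sum_{j\le l}\lambda_jf_j&=\sum_{k>l}\lambda_kv_k\alpha_k-\sum_{j\le l}\lambda_jv_j\beta_j\\
&=-(\alpha_{l+1}+\beta_l)S_l+\sum_{l<k<n}(\alpha_k-\alpha_{k+1})S_k+\sum_{j<l}(\beta_{j+1}-\beta_j)S_j .
\end{align*}
This linear system has nonnegative off--diagonal coefficients and a nonnegative source. Hence $S_l\ge0$ for all $l$, with strict inequality for $t>0$ if the $l$--th source term is positive. It remains to note that $S_1=\lambda_1v_1$ and $S_{n-1}=-\lambda_nv_n$.
\end{proof}

The second principle is the key to Theorem \ref{main}.

\begin{lemma}\label{mp2}
Let $n\ge3$. Suppose that $f_2=\dots=f_{n-1}$ and $f_1,f_n>0$. Then $\max\{v_1(t),v_n(t)\}>0$ for all $t>0$.
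\end{lemma}

\begin{proof}
Write $m_I(v)=\lambda(I)^{-1}\sum_{j\in I}\lambda_jv_j$. We prove that for $t>0$
\begin{equation}\label{hump}
m_J(v)<\max\{m_I(v),m_K(v)\}
\end{equation}
for every partition of $\{1,\dots,n\}$ into three nonempty consecutive blocks $I=[1,i]$, $J=(i,j]$, $K=(j,n]$. As the total mean of $v$ is zero, the case $I=\{1\}$, $K=\{n\}$ gives the lemma.

The inner entries of $f$ are negative, so $m_J(f)<\min\{m_I(f),m_K(f)\}$ for each partition. Since $v(t)=tf+o(t)$, \eqref{hump} holds for small $t>0$. Suppose that it first fails at the time $t_0$, for the partition $I,J,K$. At this time \eqref{hump} holds with ``$\le$'' for all partitions. By symmetry we may assume $m_J=m_I\ge m_K$. We claim that
\begin{equation}\label{flux}
m_J(Lv)\le m_I(Lv),\qquad\text{where } v=v(t_0),\ L=L_u,\ u=U(t_0).
\end{equation}

To prove \eqref{flux} we may subtract a constant from $v$, so that $m_I=m_J=0\ge m_K$. Let $S_l=\sum_{k\le l}\lambda_kv_k$. Then $S_i=S_j=0\ge S_n$. If $S_l<0$ for some $l<j$, the partition $[1,l],(l,j],K$ violates the weak form of \eqref{hump}. If $S_l>0$ for some $i<l<n$, the partition $I,(i,l],(l,n]$ violates it. Hence
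\[
S_l\ge0\ \ (l\le j),\qquad S_l\le0\ \ (l\ge i),\qquad\text{and so } v=0\text{ on }J.
\]
Summation by parts now shows two things. First, $\sum_{k\in I}\lambda_kv_kc_k\le0$ for every increasing sequence $(c_k)$. Second, $\sum_{k\in K}\lambda_kv_kc_k\le0$ for every positive decreasing sequence $(c_k)$. By the second fact, applied to the derivative, the function
\[
h(s)=\sum_{k\in K}\frac{4\lambda_kv_k}{(u_k-s)^2},\qquad s<u_{j+1},
\]
is nonincreasing. For $l\in J$, the first fact gives
\[
(Lv)_l=\sum_{k\in I}\lambda_kv_ka_{lk}+h(u_l)\le h(u_i).
\]
The numbers $\kappa_l=\sum_{k\notin I}\lambda_ka_{lk}$ increase in $l\in I$. So the first fact also gives
\[
\sum_{l\in I}\lambda_l(Lv)_l=\sum_{l\in I}\lambda_lh(u_l)-\sum_{l\in I}\lambda_lv_l\kappa_l\ge\lambda(I)\,h(u_i).
\]
This proves \eqref{flux}.

By \eqref{flux} and \eqref{lin}, the derivative of $m_J-m_I$ at $t_0$ is negative. Hence $m_J>m_I$ just before $t_0$. We also have $m_J>m_K$ just before $t_0$. This follows by continuity if $m_K<m_J$ at $t_0$, and by the mirror image of the above argument otherwise. This contradicts the choice of $t_0$.
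\end{proof}

We now return to the nonlinear system \eqref{ode}.

\begin{proposition}\label{comparison}
Let $n\ge2$, and let $\lambda,\mu$ be positive vectors with sum $1$ and $\rho(\lambda)=\rho(\mu)$. For $t>0$ put $x=x(t;\lambda)$ and $y=x(t;\mu)$.
\begin{itemize}
\item[(a)] If $\mu_1\ge\lambda_1$ and $\mu_n\le\lambda_n$, then $y_1\ge x_1$ and $y_n\le x_n$.
\item[(b)] If $\mu_1>\lambda_1$ and $\mu_n>\lambda_n$, then $y_1\ge x_1$ or $y_n\ge x_n$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) The inner entries of $\mu-\lambda$ all have the same sign. So the partial sums $\sum_{j\le l}(\mu_j-\lambda_j)$ are monotone in $1\le l\le n-1$. The first and the last of them are nonnegative, hence all are. Apply Lemma \ref{dependence} and Lemma \ref{mp1} along the segment from $\lambda$ to $\mu$.

\smallskip

(b) Here $n\ge3$. The weights with the given ratios are parametrized by their outer entries $(\alpha,\beta)$, where $\alpha,\beta>0$ and $\alpha+\beta<1$. Let $\Phi(\alpha,\beta)\in\R^2$ consist of the first and the last coordinate of the corresponding solution at time $t$. By Lemma \ref{mp1},
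\[
D\Phi=\begin{pmatrix}a&-b\\-c&d\end{pmatrix}\qquad\text{with } a,d>0\text{ and } b,c\ge0 .
\]
We have $ad-bc>0$. This is clear if $b=0$. If $b>0$, the direction $(b,a)$ is mapped to $(0,ad-bc)$, and Lemma \ref{mp2} applies. Hence both components of $\Phi$ have a positive derivative in the direction $(b+d,a+c)$.

Among the points of the rectangle $[\lambda_1,\mu_1]\times[\lambda_n,\mu_n]$ at which $\Phi_1\ge x_1$ and $\Phi_2\ge x_n$, choose one for which $\alpha+\beta$ is maximal. By the above, it satisfies $\alpha=\mu_1$ or $\beta=\mu_n$. In the first case $y_n\ge x_n$, because $\Phi_2$ increases in $\beta$. In the second case $y_1\ge x_1$.
\end{proof}

\section{Branched slits}

Let $\Gamma$ be an arbitrary $n$--slit. Since $\Ha\setminus\Gamma$ is connected, the closures of two of its slits can only meet in a common starting point or initial arc. Join the tips to a large semicircle by disjoint arcs and apply the Schoenflies theorem to the resulting faces. This straightens $\Gamma$ in the following sense. There are a homeomorphism $\Theta$ of $\overline\Ha$, equal to the identity outside a compact set, and continuous functions $\varphi_1\le\dots\le\varphi_n$ on $[0,\infty)$, constant on $[1,\infty)$, such that the curves
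\[
\gamma_j(s):=\Theta(\varphi_j(s)+is),\qquad s\ge0,
\]
satisfy $\gamma_j(0,1]=\Gamma_j$. Moreover, for $j\ne k$ there is $b_{jk}\in[0,1)$ such that $\varphi_j=\varphi_k$ on $(0,b_{jk}]$ and $\varphi_j\ne\varphi_k$ on $(b_{jk},\infty)$. We define $\Gamma(x)$, $g_x$ and $F(x)$ as before, so that $\Gamma=\Gamma(\one)$.

For $\eps>0$ the curves $\gamma_j^\eps(s):=\Theta(\varphi_j(s)+j\eps+is)$ are disjoint. Let $F^\eps$ and $x^\eps(t;\lambda)$ be the corresponding objects of Section 2, expressed in the parameter $s$. By the kernel theorem, $F$ is continuous and $F^\eps\to F$ locally uniformly.

Call $x$ \textit{tight} if $\min\{x_j,b_{jk}\}=\min\{x_k,b_{jk}\}$ for all $j\ne k$. Equivalently, each $x_j$ is the largest $s$ with $\gamma_j(0,s]\subset\Gamma(x)$. The tight points form a closed set, which is stable under the coordinatewise maximum $x\vee y$. If $x\le y$ are tight and $F(x)=F(y)$, then $x=y$. For a set $S$ of indices put
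\[
\Delta_S(x,y):=F(z)-F(x),\qquad\text{where } z=y\text{ on }S\text{ and }z=x\text{ off }S .
\]

Consider a path $x(t)$ of tight points with $x(0)=0$ and with continuous, strictly increasing coordinates. For $t>0$ the points $\gamma_j(x_j(t))$ are free ends of $\Gamma(x(t))$, so
\[
U_j(t):=g_{x(t)}\big(\gamma_j(x_j(t))\big)
\]
is well defined. Let $\lambda$ be positive with sum $1$. We call $x$ a \textit{$\lambda$--evolution} if the $U_j$ are continuous and $g_{x(t)}$ solves \eqref{loewner}.

A time $t>0$ is \textit{regular} for the path if no $x_j(t)$ is one of the numbers $b_{kl}$. All but finitely many times are regular. At a regular time the indices fall into \textit{bundles}, where $j\ne k$ belong to the same bundle if $x_j(t)<b_{jk}$. Each bundle $S$ has one free end. Mapping forward by $g_{x(s)}$ for a slightly earlier time $s$ turns these ends into disjoint slits, to which Section 2 applies. In particular, near a regular time each bundle contributes a measure $m_S=F_S\,dx_S$ to $dF$, and
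\begin{equation}\label{local}
\Delta_S(x(s),x(t))=(1+o(1))\,m_S[s,t]\qquad\text{as }t-s\searrow0 .
\end{equation}
Equation \eqref{loewner} holds there if and only if $m_S=\lambda(S)\,dt$ for every bundle $S$.

\begin{lemma}\label{contraction}
If $x$ is a $\lambda$--evolution and $y$ is a $\mu$--evolution, then
\[
F(x(t)\vee y(t))\le t\sum_j\max\{\lambda_j,\mu_j\}.
\]
In particular, $x=y$ if $\lambda=\mu$.
\end{lemma}

\begin{proof}
Let $z=x\vee y$, let $s$ be regular for $x$ and $y$, and let $t>s$ be close to $s$. By \eqref{submod},
\[
F(z(t))-F(z(s))\le\sum_S\Delta_S(z(s),z(t)),
\]
where $S$ runs through the bundles of $z$ at time $s$. On such a bundle we have $z(t)=x(t)$ or $z(t)=y(t)$, say the former. As $t$ is close to $s$, also $z(s)=x(s)$ on $S$, and $S$ is a bundle of $x$. By \eqref{submod} and \eqref{local},
\[
\Delta_S(z(s),z(t))\le\Delta_S(x(s),x(t))=\lambda(S)(t-s)+o(t-s).
\]
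So, outside a finite set, the upper right derivative of the continuous function $F(z(t))$ is at most $\sum_j\max\{\lambda_j,\mu_j\}$. This proves the inequality. If $\lambda=\mu$, it shows that $F(z(t))=t=F(x(t))=F(y(t))$, whence $x=z=y$.
\end{proof}

\begin{lemma}\label{limit}
For every positive $\lambda$ with sum $1$ there is a unique $\lambda$--evolution $x(t)=x(t;\lambda)$, $t\ge0$. It satisfies
\begin{equation}\label{core}
\lambda(S)(t-s)\le\Delta_S(x(s),x(t))\qquad\text{for all $s<t$ and all $S$.}
\end{equation}
If $\lambda^\eps\to\lambda$, then $x^\eps(t;\lambda^\eps)\to x(t;\lambda)$ for every $t$. Consequently, Proposition \ref{comparison} holds for $\lambda$--evolutions.
\end{lemma}

\begin{proof}
For disjoint curves, \eqref{core} follows by integrating \eqref{ode}, because $F_j$ decreases in $x_k$ for $k\ne j$. The monotone paths $x^\eps(\cdot\,;\lambda^\eps)$ are locally uniformly bounded. By Helly's theorem, every sequence of them has a pointwise convergent subsequence. The limit $x$ satisfies $F(x(t))=t$ and \eqref{core}. By Lemma \ref{contraction} it suffices to show that $x$ is a $\lambda$--evolution.

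Taking $S=\{j\}$ in \eqref{core}, we obtain
\begin{equation}\label{new}
\gamma_j(x_j(t))\notin\Gamma(x(s))\qquad\text{for } s<t .
\end{equation}
So $x_j$ is strictly increasing. From $F(x(t))=t$ we get $x(0+)=0$ and $\Gamma(x(t-))=\Gamma(x(t+))$ for $t>0$. If $x_j(t-)<x_j(t+)$, then $\gamma_j(0,\sigma]\subset\Gamma(x(s))$ for some $\sigma>x_j(t-)$ and some $s<t$. This contradicts \eqref{new}, so $x$ is continuous. If $x_j(s)<\min\{x_k(s),b_{jk}\}$, then \eqref{new} fails for $t$ slightly larger than $s$. Hence $x(s)$ is tight.

Near a regular time, \eqref{core} and \eqref{local} give $m_S\ge\lambda(S)\,dt$ for each bundle. Since $\sum_Sm_S=dt$, equality holds. So \eqref{loewner} is satisfied at all regular times.

It remains to check that $U_j$ is continuous at an irregular time $t_0$. On the left of $t_0$, the description by disjoint slits persists up to $t_0$, and Lemma \ref{formulas} applies. For $t\searrow t_0$, the hull $g_{x(t_0)}(\Gamma(x(t))\setminus\Gamma(x(t_0)))$ consists of $n$ arcs which shrink to the points $U_j(t_0)$. If a hull $A$ lies in a disk of radius $r$ centered on $\R$, then $|g_A(z)-z|\le3r$ on $\Ha\setminus A$, see \cite[\S3.4]{Law}. Applying this to one arc after the other, we get $U_j(t)\to U_j(t_0)$.
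\end{proof}

Next we show that there are no other ways of generating $\Gamma$. We need a standard estimate for \eqref{loewner} with arbitrary continuous driving functions. Let $K_t$ be the hulls of $g_t$. For $s<t$ let $K_{s,t}=g_s(K_t\setminus K_s)$ and
\[
r=\sqrt{t-s}+\max_k\max_{s\le\tau\le t}|U_k(\tau)-U_k(s)| .
\]
Outside the disks of radius $2r$ about the points $U_k(s)$ with $\lambda_k>0$, the speed of a trajectory is at most $2/r$. So no trajectory moves by more than $(4n+2)r$ between the times $s$ and $t$. Hence, with $C=4n+3$,
\begin{equation}\label{move}
|g_t-g_s|\le Cr\ \text{ on }\Ha\setminus K_t,\qquad K_{s,t}\subset\bigcup_{\lambda_k>0}\{z:|z-U_k(s)|\le Cr\}.
\end{equation}

\begin{lemma}\label{identify}
In every representation of $\Gamma$ the weights are positive, and $g_t=g_{x(t)}$ for a $\lambda$--evolution $x$ with $x(T)=\one$ whose driving functions are the given ones.
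\end{lemma}

\begin{proof}
The hull $K_t$ is contained in $\Gamma$, and $K_t\cup\R$ is connected. Hence $K_t=\Gamma(x(t))$ with a tight $x(t)\le\one$. The path $x$ is nondecreasing, and it is continuous because $F(x(t))=t$. The map $g_t^{-1}$ extends continuously to $\R$ with finite fibers, so the limits
\[
p_j(t):=\lim_{\sigma\searrow x_j(t)}g_t(\gamma_j(\sigma))\in\R
\]
exist. The arc $g_s(\gamma_j(x_j(s),x_j(t)])$ is a connected subset of $K_{s,t}$, so its diameter is $O(r)$. Together with \eqref{move}, this shows that $p_j$ is continuous. We say that $l$ is \textit{active} at $s$ if $x_l(t)>x_l(s)$ for all $t>s$. As $t\searrow s$, the hull $K_{s,t}$ shrinks to the points $p_l(s)$ with $l$ active at $s$.

\smallskip

(i) \textit{If $\lambda_k>0$ and $s<T$, then $U_k(s)=p_l(s)$ for some $l$ which is active at $s$.} Write
\[
g_s\circ g_t^{-1}(w)=w+\int_\R\frac{d\nu_t(\xi)}{\xi-w}.
\]
By \eqref{move}, the positive measure $\nu_t$ is supported within distance $Cr$ of $K_{s,t}$. By \eqref{loewner}, $\nu_t/(t-s)\to\sum_k2\lambda_k\delta_{U_k(s)}$ as $t\searrow s$. This proves (i).

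\smallskip

(ii) \textit{If $p_j(t)=p_l(t)$ with $j\ne l$, then $x_j(t)\le b_{jl}$ and $p_j=p_l$ on $[0,t]$.} Applying $g_t^{-1}$, we get $x_j(t)=x_l(t)\le b_{jl}$. By tightness, $x_j=x_l$ on $[0,t]$. Let $s<t$. If $x_j(s)<b_{jl}$, both curves leave $K_s$ along the same arc, so $p_j(s)=p_l(s)$. Otherwise $x_j(s)=x_j(t)$. Then $p_j(s)$ and $p_l(s)$ are both the image of $p_j(t)$ under $g_s\circ g_t^{-1}$, which is continuous on $\overline\Ha$.

\smallskip

(iii) \textit{If $\lambda_k>0$, then $U_k\equiv p_j$ for some $j$.} By (i) and continuity, $U_k(T)=p_j(T)$ for some $j$. Let $[t_0,T]$ be the largest interval on which $U_k=p_j$, and suppose $t_0>0$. For $t<t_0$ close to $t_0$, (i) gives $U_k(t)=p_l(t)$ for an index $l$ with $p_l(t_0)=p_j(t_0)$. By (ii), $U_k(t)=p_j(t)$. This contradicts the choice of $t_0$.

\smallskip

(iv) \textit{Each $p_j$ occurs in (iii).} Choose a time $s$ at which $j$ is active and $x_j(s)>b_{jl}$ for all $l\ne j$. By \eqref{move}, $p_j(s)=U_k(s)$ for some $k$ with $\lambda_k>0$. By (ii) and (iii), $U_k\equiv p_j$.

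\smallskip

The points $p_1(T)<\dots<p_n(T)$ are the images of the tips. So (iv) forces $\lambda_j>0$ and $U_j\equiv p_j$ for all $j$. Finally, suppose that $x_j$ is constant on an interval. By (i), at every time $s$ of this interval there is an active $l$ with $x_l(s)=x_j(s)$. Each $l$ can serve for only one such time, which is absurd. Thus the coordinates of $x$ are strictly increasing, and $x$ is a $\lambda$--evolution.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Part I (Existence and compactness)]
By Lemmas \ref{limit} and \ref{identify}, $\Lambda(\Gamma)$ is the set of positive $\lambda$ with sum $1$ and $x(T;\lambda)=\one$, and $\lambda$ determines the driving functions. For $\lambda\in\Lambda(\Gamma)$, inequality \eqref{core} gives
\begin{equation}\label{lower}
(1-\lambda_j)\,T\le F(\one-e_j)<T .
\end{equation}
So the weights are bounded away from zero. If $\lambda$ is a limit of elements of $\Lambda(\Gamma)$, Lemma \ref{contraction} shows that $F(\one\vee x(T;\lambda))\le T$, whence $x(T;\lambda)=\one$. Thus $\Lambda(\Gamma)$ is compact.

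By Lemma \ref{brouwer} there are $\lambda^\eps$ with $x^\eps(T^\eps;\lambda^\eps)=\one$, where $T^\eps=F^\eps(\one)\to T$. By the analogue of \eqref{lower} for $F^\eps$, every limit point $\lambda$ of the $\lambda^\eps$ is positive. Lemma \ref{limit} gives $x(t;\lambda)\le\one$ for $t<T$, and so $x(T;\lambda)=\one$. This proves (a).
\end{proof}

\begin{proof}[Part II (The ratios determine the weights)]
Let $n\ge2$. As in \cite[\S6]{RS}, we compare the speeds of two evolutions at a time when they meet.

Fix $\sigma$ with $\max b_{jk}<\sigma<1$. The map $g_{\sigma\one}$ takes the arcs $\gamma_j(\sigma,\infty)$ to disjoint curves. Near $\one$ we use the capacity parameters of these curves as coordinates. In them, Lemma \ref{formulas} holds, and evolutions satisfy the differential equations in \eqref{ode}. If $\tau>0$ is small, then $x(T-\tau;\lambda)$ is close to $\one$ uniformly in $\lambda\in\Lambda(\Gamma)$, because it is a tight point below $\one$ at which $F=T-\tau$.

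Let $\lambda,\mu\in\Lambda(\Gamma)$. We integrate \eqref{stokes} backwards from the time $T$, at which $\xi=0$. By Gronwall's lemma $|\xi(T-\tau)|\le C\tau|\mu-\lambda|$, and therefore
\begin{equation}\label{end}
x_j(T-\tau;\mu)-x_j(T-\tau;\lambda)=-\tau\,\frac{\mu_j-\lambda_j}{F_j(\one)}+o(\tau)\,|\mu-\lambda|,
\end{equation}
uniformly in $\lambda$ and $\mu$. Moreover, since the $F_j$ are positive near $\one$, Lemma \ref{contraction} shows that
\begin{equation}\label{lip}
|x(T-\tau;\tilde\mu)-x(T-\tau;\mu)|\le C|\tilde\mu-\mu|
\end{equation}
for all weights $\tilde\mu$ sufficiently close to $\mu$. Indeed, both points are within $C|\tilde\mu-\mu|$ of their maximum.

Suppose that (b) is false. Then there are $\lambda^i,\mu^i\in\Lambda(\Gamma)$ with $d_i:=|\mu^i-\lambda^i|>0$ and $|\rho(\mu^i)-\rho(\lambda^i)|=o(d_i)$. We may assume that $(\mu^i-\lambda^i)/d_i$ converges to a unit vector $\nu$. If $\nu_1=\nu_n=0$, then $|\mu^i-\lambda^i|=o(d_i)$, because the weights are Lipschitz functions of the two outer weights and the ratios. This is impossible. After interchanging $\lambda^i$ and $\mu^i$ if necessary, we are therefore in one of two cases:
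\[
\text{(1)}\quad\nu_1\ge0\ge\nu_n\ \text{ and }\ (\nu_1,\nu_n)\ne(0,0);\qquad\qquad\text{(2)}\quad\nu_1>0\ \text{ and }\ \nu_n>0 .
\]
We can change $\mu^i$ by $o(d_i)$ into a vector $\tilde\mu^i$ such that the pair $\lambda^i,\tilde\mu^i$ satisfies the hypotheses of Proposition \ref{comparison} (a) in case (1), and those of Proposition \ref{comparison} (b) in case (2). Apply the proposition at the time $T-\tau$, and insert \eqref{lip} and \eqref{end}. Divide by $\tau d_i$, let $i\to\infty$, and then let $\tau\to0$. In case (1) we obtain $\nu_1\le0\le\nu_n$. In case (2) we obtain $\nu_1\le0$ or $\nu_n\le0$. Both conclusions are contradictory, and Theorem \ref{main} is proved.
\end{proof}

\section{Linearizations of rank three}

From now on $n\ge4$. For positive $\lambda$ and continuous $U:[0,1]\to\W$ let $V$ be the matrix solution of
\[
\dot V=I+L_{U(t)}V,\qquad V(0)=0,\qquad\text{and put }A(U):=V(1).
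\]
Thus $v(t)=V(t)f$ solves \eqref{lin}. We split $\R^n=Z\oplus Y_0$, where
\[
Z:=\{f:f_2=\dots=f_{n-1}\},\qquad Y_0:=\Big\{v:v_1=v_n=0,\ \sum_j\lambda_jv_j=0\Big\},
\]
and write $A_{11},A_{12},A_{21},A_{22}$ for the corresponding blocks of $A=A(U)$. Note that $\dim Z=3$ and $\dim Y_0=n-3$.

The block $A_{11}:Z\to Z$ is always invertible. Indeed, let $f\in Z$ and $Af\in Y_0$. Then $\sum\lambda_jf_j=\sum\lambda_j(Af)_j=0$. Lemma \ref{mp2}, applied to $\pm f$, shows that $f_1f_n\le0$. Now Lemma \ref{mp1} applies to $f$ or to $-f$ and gives $f_1=f_n=0$. So $f=0$.

Hence $A$ has rank at least $3$, with equality if and only if the Schur complement
\[
\Sigma(A):=A_{22}-A_{21}A_{11}^{-1}A_{12}\in\End(Y_0)
\]
vanishes. We show that this can happen in a way which cannot be destroyed by small perturbations.

\begin{proposition}\label{rank}
There are a positive $\lambda$ with sum $1$, a set $\mathcal U$ of smooth functions $[0,1]\to\W$ which is compact in the sup--norm, and $\eps_0>0$ with the following property. If $\phi:[0,1]\to\R^n$ is continuous and $\|\phi\|_\infty\le\eps_0$, then $A(U+\phi)$ is defined for all $U\in\mathcal U$ and has rank $3$ for at least one $U\in\mathcal U$.
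\end{proposition}

\begin{proof}
By a \textit{word} we mean a matrix $s_2I+Q_2(s_1I+s_0Q_1)$, where $s_0,s_1,s_2>0$ and $Q_1,Q_2$ are finite products of matrices $e^{\tau L_u}$ with $\tau\ge0$ and $u\in\W$.

We have $L_{\delta u}=\delta^{-2}L_u$. So keeping $U$ equal to $u/\delta$ for a time $s$ changes $V$ into $V+sI+O(\delta^2)$. Keeping $U$ equal to $\delta u$ for a time $\tau\delta^2$ changes $V$ into $e^{\tau L_u}V+O(\delta^2)$. Hence each word is approximated by $V(T)$ for a step function $U$ on some interval $[0,T]$. Replacing $U(t)$ by $U(Tt)/\sqrt T$ normalizes $T$ to $1$ and divides $V(T)$ by $T$. As $\W$ is convex, we can then smooth $U$ by convolution.

All this works uniformly if the numbers $s_i$ and $\tau$ depend continuously on a parameter $p$ in a compact set. Thus, \textit{up to positive factors, such a family of words can be uniformly approximated by matrices $A(U^p)$, where $U^p$ is smooth and depends continuously on $p$.} We shall take $\mathcal U=\{U^p\}$.

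\medskip

\textit{The case $n=4$.} Let all weights be $1/4$. For a block $J$ of consecutive indices, let $M_J$ replace the entries of a vector in $J$ by their mean. It is a limit of matrices $e^{\tau L_u}$: move the points $u_j$, $j\notin J$, far away from all others, and then let $\tau\to\infty$. Consider
\[
H:=M_{12}M_{23}M_{34}\,(4I+27M_{234}M_{123}),\qquad f=(-1,-1,3,-1),\quad g=(1,1,-1,-1).
\]
The matrix $27M_{234}M_{123}$ maps both $f$ and $g$ to $(9,-3,-3,-3)$. Therefore
\begin{align*}
Hf&=M_{12}M_{23}M_{34}(5,-7,9,-7)=(1,1,-3,1)=-f,\\
Hg&=M_{12}M_{23}M_{34}(13,1,-7,-7)=(5,5,-3,-7)=6g+f .
\end{align*}
Moreover, $H\one=31\cdot\one$ and $H$ is singular. So
\[
\det(pI+H)=p(p-1)(p+6)(p+31),
\]
which has opposite signs at the ends of the interval $1/2\le p\le2$. The same is true of $\det A(U^p+\phi)$ if the approximation is good enough and $\phi$ is small. Hence this determinant vanishes for some $p$.

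\medskip

\textit{The case $n\ge5$.} We take $\lambda$ proportional to $(1,\eps,\dots,\eps,1)$ and first study the limit $\eps\to0$. The way in which we enlarge the set of available generators is borrowed from geometric control theory, see \cite{Jur}. Let $Y:=\{v:v_1=v_n=0\}$. Then $Y=\R e\oplus Y_0$ with $e=(0,1,\dots,1,0)$, and $Y_0$ does not depend on $\eps$.

\smallskip

(i) For $2\le l\le n-1$ define matrices $B_l^-,B_l^+,B^0$ by
\begin{gather*}
(B_l^-v)_j=v_1-v_j\quad(2\le j\le l),\qquad (B_l^+v)_j=v_n-v_j\quad(l\le j\le n-1),\\
(B^0v)_j=\sum_{2\le k\le n-1,\ k\ne j}\frac{v_k-v_j}{(k-j)^2}\quad(2\le j\le n-1),
\end{gather*}
all other entries being zero. Each of them maps $\R^n$ into $Y$, and each is a limit of matrices $\frac12L_u$ as $\eps\to0$. For $B_l^-$ take $u_1=0$, $u_j=1+j\eps^{1/4}$ for $2\le j\le l$, and $u_j=j/\eps$ for $j>l$. For $B_l^+$ take the mirror image. For $B^0$ take $u_1=-1/\eps$, $u_n=1/\eps$, and $u_j=j\sqrt\eps$ otherwise.

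\smallskip

(ii) Let $p$ range over a small closed ball $\mathcal B$ about $0$ in $\End(Y_0)$, with respect to the Hilbert--Schmidt norm. Call a family $Q(p)\in\End(Y)$ \textit{admissible} if it is a uniform limit of families $c(p)R(p)|_Y$. Here $c>0$ is continuous, and $R(p)$ is a finite product of factors $e^{\tau(p)B}$ with continuous $\tau\ge0$ and with $B$ from (i). Products and uniform limits of admissible families are admissible.

Let $E_{jk}$ be the matrix units on $Y$. On $Y$ we have $B_l^-+B_l^+=-I-E_{ll}$. Since positive scalar factors are free, every continuous family of positive diagonal matrices is admissible. Hence so is $\exp(\tau(p)DB^0D^{-1})$ for a positive diagonal matrix $D$. Let $D$ have the entry $r$ at $j$, the entry $1/r$ at $k\ne j$, and $1$ elsewhere. Then $r^{-2}DB^0D^{-1}\to E_{jk}/(j-k)^2$ as $r\to\infty$, so $e^{\tau(p)E_{jk}}$ is admissible. By the Lie--Trotter formula, $e^{M(p)}$ is admissible for every continuous family $M(p)$ with nonnegative off--diagonal entries.

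Let $\Pi$ be the orthogonal projection of $Y$ onto $Y_0$. The off--diagonal entries of $-\Pi$ equal $1/(n-2)$. So, for a continuous family $X(p)\in\End(Y_0)$ and large $c$, we may take $M(p)=(0\oplus X(p))-c\Pi$. Thus $1\oplus e^{-c}e^{X(p)}$ is admissible. Every $G\in\End(Y_0)$ with positive determinant is a product of two exponentials, by polar decomposition. Hence there is $\kappa>0$ such that $1\oplus\kappa G$ is admissible, and the same holds with $e^pG$ in place of $G$.

\smallskip

(iii) Let $G_1=I$ if $\dim Y_0$ is even. If $\dim Y_0$ is odd, and hence at least $3$, let $G_1=\operatorname{diag}(-2,-\frac12,1,\dots,1)$ in some basis. In both cases $G_1$ and $G_2:=-(I+G_1)^{-1}$ have positive determinant. Choose admissible families $Q_1=1\oplus\kappa_1G_1$ and $Q_2=1\oplus\kappa_2e^pG_2$. Then
\[
\kappa_1\kappa_2I+Q_2(\kappa_1I+Q_1)=(\kappa_1\kappa_2+\kappa_1+1)\oplus\kappa_1\kappa_2(I-e^p).
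\]
Replace $Q_1,Q_2$ by good approximations $c_1R_1|_Y$, $c_2R_2|_Y$, and consider on $\R^n$ the matrix
\[
\tilde A(p):=\kappa_1\kappa_2I+R_2(c_2\kappa_1I+c_1c_2R_1).
\]
It leaves $Y$ invariant and acts on $\R^n/Y$ as a positive scalar. So its block $\tilde A_{11}$ is invertible, and $\Sigma(\tilde A(p))$ is the Schur complement of $\tilde A(p)|_Y$ with respect to $\R e\oplus Y_0$. This is uniformly close to $\kappa_1\kappa_2(I-e^p)$. As $\mathcal B$ is small, we get
\begin{equation}\label{inward}
\langle\Sigma(\tilde A(p)),p\rangle<0\qquad\text{for } p\in\partial\mathcal B .
\end{equation}

By (i), $\tilde A(p)$ is uniformly close to a family of words if $\eps$ is small. We fix such an $\eps$ and choose $U^p$ as at the beginning of the proof. For small $\phi$, \eqref{inward} remains true with $A(U^p+\phi)$ in place of $\tilde A(p)$. By Brouwer's theorem, $\Sigma(A(U^p+\phi))=0$ for some $p\in\mathcal B$.
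\end{proof}

\section{Proof of Theorem \ref{sharp}}

We first need to know that our driving functions generate slits. Much finer results exist for one slit \cite{MR}; for several slits see \cite{Sch12} and its erratum. We include a proof of the simple case that we use.

\begin{lemma}\label{slits}
Let $\lambda$ be positive with sum $1$, and let $0<t_*<T$. Let $U:[0,T]\to\W$ be continuous, and Lipschitz on $[0,t_*]$ and on $[s,T]$ for every $s>t_*$. Then there are disjoint simple curves $\gamma_j:[0,T]\to\overline\Ha$ such that the hulls of \eqref{loewner} are $K_t=\bigcup_j\gamma_j(0,t]$, and $g_t(\gamma_j(t))=U_j(t)$.
\end{lemma}

\begin{proof}
Assume first that $U$ is Lipschitz on $[0,T]$. Fix $j$ and $t$. Follow a trajectory backwards from the time $t$, and put $w(s)=g_{t-s}(z)-U_j(t-s)\in\Ha$ and $\zeta=w^2$. While $w$ is small,
\[
\zeta'=-4\lambda_j+wR(s,w),
\]
where $R$ is bounded, and holomorphic in $w$. If $\zeta(0)=-y^2$ with small $y\ge0$, then $\operatorname{Re}\zeta(s)\le-3\lambda_js$ for $s\le s_0$, with $s_0$ independent of $t$. In this half--plane, $w=i\sqrt{-\zeta}$ is a Lipschitz function of $\zeta$ with constant $O(s^{-1/2})$, which is integrable in $s$. By Gronwall's lemma, the solutions converge as $y\to0$, uniformly in $t$, and the limit is the only solution with $\zeta(0)=0$.

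Hence $\gamma_j(t):=\lim_{y\searrow0}g_t^{-1}(U_j(t)+iy)$ is continuous in $t$. For $t>0$ it lies in $\Ha$, and it is the only point whose trajectory hits $U_j$ at the time $t$. Each point of $K_T$ hits exactly one driving function, at exactly one time. This gives the assertion.

In the general case we apply this to $[0,t_*]$ and to the intervals $[s,T]$. It only remains to see that $\gamma_j$ is continuous from the right at $t_*$. By \eqref{move}, $g_{t_*}(\gamma_j(t))\to U_j(t_*)$ as $t\searrow t_*$, and $g_{t_*}^{-1}$ is continuous on $\overline\Ha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $\lambda$, $\mathcal U$ and $\eps_0$ from Proposition \ref{rank}.

\medskip

\textit{Step 1: Choice of a time $t_*$.} Decreasing $\eps_0$, we may assume that $L_{U(t)}$ and $A_{11}^{-1}$ are bounded uniformly over all $U=U^0+\phi$ with $U^0\in\mathcal U$ and $\|\phi\|_\infty\le\eps_0$. Suppose that $A=A(U)$ has rank $3$. Then
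\[
\ker A=\{y-A_{11}^{-1}A_{12}y:y\in Y_0\},\qquad A\R^n=\{z+A_{21}A_{11}^{-1}z:z\in Z\}.
\]
So $\ker A$ is uniformly transversal to $Z$, and $A\R^n$ is uniformly transversal to $Y_0$. Let $P(t,s)$ be the propagator of $\dot v=L_{U(t)}v$. We have $P(1,t)=I+O(1-t)$, and $V(t)f=-(1-t)\big(f+O(1-t)|f|\big)$ for $f\in\ker A$. Hence there is $t_*\in(0,1)$, the same for all such $U$, with
\begin{equation}\label{transversal}
V(t_*)f\notin Z\ \text{ for }f\in\ker A\setminus\{0\},\qquad\R^n=A\R^n\oplus P(1,t_*)Y_0 .
\end{equation}

\textit{Step 2: The slits.} For $2\le j\le n-2$ let $c_j^\pm(\omega)=\cos(3^j\omega)\pm\cos(2\cdot3^j\omega)$, and let $c_j^\pm=0$ for all other $j$. Put $c_j:=c_j^++c_{j-1}^-$ for $1\le j\le n$. Denote the mean over a period by $\langle\cdot\rangle$. Then $\langle c_j\rangle=0$. For $j<k$, the correlation $\langle c_j(\cdot)\,c_k(\cdot+r)\rangle$ vanishes unless $2\le j\le n-2$ and $k=j+1$. In that case it equals $h_j'(r)$, where
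\[
h_j(r):=\frac{\sin(3^jr)\,\big(1-\cos(3^jr)\big)}{2\cdot3^j}.
\]
The function $h_j$ is odd, $h_j'(0)=0$, and $h_j$ has a simple zero whenever $3^jr\in\pi+2\pi\mathbb Z$.

Fix a smooth $\chi$ with compact support in $(1,2)$ and $\int\chi^2=1$. Let $\delta_{i+1}=\eta_i=\delta_i^5$, and put
\[
\phi:=\sum_{i\ge1}\phi^i,\qquad\phi^i_j(t):=\delta_i\,\chi\Big(\frac{t-t_*}{\delta_i}\Big)\,c_j\Big(\frac t{\eta_i}\Big).
\]
If $\delta_1$ is small, the $\phi^i$ have disjoint supports in $(t_*,1)$, and $\phi$ is continuous with $\|\phi\|_\infty\le\eps_0$. Choose $U^0\in\mathcal U$ such that $A=A(U)$ has rank $3$ for $U:=U^0+\phi$. Extend $U$ as a constant to $[1,2]$. Lemma \ref{slits} provides curves $\gamma_j$ on $[0,2]$, and we let $\Gamma:=\bigcup_j\gamma_j(0,1]$. This is a disjoint $n$--slit with $T=1$ and $\lambda\in\Lambda(\Gamma)$.

By \eqref{ode}, the time $t$ is a $C^1$ parameter with positive speed on each $\gamma_j$, relative to the capacity parameter. So Lemmas \ref{formulas} and \ref{dependence} and the identity \eqref{stokes} remain valid in this parametrization, which we use from now on. In it,
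\[
x(t;\lambda)=t\one,\qquad F_j(t\one)=\lambda_j,\qquad u_j(t\one)=U_j(t).
\]

\textit{Step 3: Nearby weights.} Write $\delta=\delta_i$ and $\eta=\eta_i=\delta^5$. Let $f$ range over a bounded subset of $\R^n$, put $\mu_j=\lambda_j(1+\eta f_j)$, and define $v$ by
\[
y(t):=x(t;\mu)=t\one+\eta v(t),\qquad0\le t\le1 .
\]
The constants below depend on $\Gamma$ and on the bounded set, but not on $i$. If $v(1)=0$, then $\sum_j\mu_j=F(\one)=1$, and so $\mu\in\Lambda(\Gamma)$.

By Lemma \ref{dependence}, $v=O(1)$. By \eqref{derivs}, $u_j$ and $F_j$ are Lipschitz in the variables $x_k$, $k\ne j$. Comparing $z=t\one+\theta\eta v$ with $z_j\one$, we find
\[
u_j(z)=U_j(z_j)+O(\eta),\qquad F_j(z)=\lambda_j+O(\eta)\qquad(0\le\theta\le1).
\]
In particular $\dot y_j=1+O(\eta)$, so $\dot v=O(1)$. Let $G(r):=4/r^2$ and
\[
a_{jk}(s,\theta):=G\big(U_k(s+\theta\eta v_k(s))-U_j(s+\theta\eta v_j(s))\big).
\]
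We integrate \eqref{stokes} and divide by $\eta\lambda_j$. This gives
\begin{equation}\label{volterra}
v(t)=tf+\int_0^tL_{U(s)}v(s)\,ds+E(t),
\end{equation}
where
\[
E_j(t)=\sum_{k\ne j}\lambda_k\int_0^t(v_k-v_j)\int_0^1\big(a_{jk}(s,\theta)-a_{jk}(s,0)\big)\,d\theta\,ds+O(\eta).
\]

\textit{Step 4: Averaging.} Let $J=[t_*+\delta,t_*+2\delta]$ and let $i$ be large. For $s\notin J$, the function $\phi^i$ vanishes within distance $O(\eta)$ of $s$. The function $U^0+\sum_{l<i}\phi^l$ has Lipschitz constant $O(\delta_{i-1}^{-4})=O(\delta^{-4/5})$. The sum $\sum_{l>i}\phi^l$ is supported in an interval of length $2\delta^5$. So the times $s\notin J$ contribute $O(\eta\delta^{-4/5}+\delta^5)=O(\delta^4)$ to $E$.

For $s\in J$ put $D=U^0_k(s)-U^0_j(s)$ and $\psi=\delta\chi((s-t_*)/\delta)$. Then
\[
a_{jk}(s,\theta)=G\Big(D+\psi\,\big[c_k(\omega+\theta v_k)-c_j(\omega+\theta v_j)\big]\Big)+O(\eta),\qquad\omega=s/\eta .
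\]
The functions $D$, $\psi$ and $v$ have Lipschitz constants $O(1)$. We may therefore replace the integrand of $E_j$ by its mean over $\omega$, at the cost of an error $O(\eta)$. Expand $G$ about $D$. The linear term has mean zero. In the quadratic term, only the correlation of $c_j$ and $c_k$ depends on $\theta$. So the mean of $a_{jk}(s,\theta)-a_{jk}(s,0)$ is
\[
-\psi^2G''(D)\,h_j'\big(\theta(v_{j+1}-v_j)\big)+O(\delta^3)\qquad\text{if } k=j+1,\ 2\le j\le n-2,
\]
and it is $O(\delta^3)$ for all other pairs $j<k$. Integration in $\theta$ turns $(v_{j+1}-v_j)\,h_j'(\theta(v_{j+1}-v_j))$ into $h_j(v_{j+1}-v_j)$.

Since $\int\psi^2\,ds=\delta^3$, it follows first that $E=O(\delta^3)$. By \eqref{volterra}, $v(t)=V(t)f+O(\delta^3)$, and so $v=V(t_*)f+O(\delta)$ on $J$. Inserting this, we obtain $E(t)=O(\delta^4)$ to the left of $J$, and $E(t)=\delta^3N(V(t_*)f)+O(\delta^4)$ to the right of $J$, where
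\[
N(w):=-\sum_{j=2}^{n-2}G''\big(U^0_{j+1}(t_*)-U^0_j(t_*)\big)\,h_j(w_{j+1}-w_j)\,(\lambda_{j+1}e_j-\lambda_je_{j+1}).
\]
Solving \eqref{volterra} by variation of constants, we arrive at
\begin{equation}\label{expansion}
v(1)=Af+\delta^3P(1,t_*)\,N(V(t_*)f)+O(\delta^4).
\end{equation}

\textit{Step 5: The zeros.} Note that $G''>0$ and that the vectors $\lambda_{j+1}e_j-\lambda_je_{j+1}$, $2\le j\le n-2$, form a basis of $Y_0$. Split $v(1)$ according to the direct sum in \eqref{transversal}, and multiply the second component by $\delta^{-3}$. This defines a continuous function $\Psi_i(f)$ with the same zeros as $v(1)$. By \eqref{expansion},
\[
\Psi_i(f)\to\Psi(f):=Af+P(1,t_*)\,N(V(t_*)f)\qquad\text{locally uniformly on }\R^n .
\]
Put $r_j(f):=(V(t_*)f)_{j+1}-(V(t_*)f)_j$. By \eqref{transversal}, the $n-3$ linear forms $r_2,\dots,r_{n-2}$ are coordinates on $\ker A$. Hence
\[
\mathcal L_0:=\{f\in\ker A:\ 3^jr_j(f)\in\pi+2\pi\mathbb Z\ \text{ for }2\le j\le n-2\}
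\]
is a translate of a lattice of rank $n-3$.

Each $f\in\mathcal L_0$ is a zero of $\Psi$. It is nondegenerate, since $D\Psi(f)\xi=0$ implies $A\xi=0$ and $r_j(\xi)=0$ for all $j$, and thus $\xi=0$. By the Brouwer degree, $\Psi_i$ has a zero $f^i$ for all large $i$, with $f^i\to f$. By Step 3, the vector with entries $\lambda_j(1+\eta_if_j^i)$ belongs to $\Lambda(\Gamma)$. This proves the first assertion of the theorem, with $\mathcal L=\{(\lambda_jf_j)_j:f\in\mathcal L_0\}$.

Finally, there is $c>0$ such that for every large $R$, and all $i$ large in terms of $R$, the set $\Lambda(\Gamma)$ contains at least $cR^{n-3}$ points within distance $R\eta_i$ of $\lambda$ whose mutual distances are at least $c\eta_i$. So $\Lambda(\Gamma)$ is infinite and has Assouad dimension at least $n-3$. Equality holds by Theorem \ref{main}. Since the Assouad dimension is a bi--Lipschitz invariant, $\Lambda(\Gamma)$ has no bi--Lipschitz embedding into $\R^{n-4}$.
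\end{proof}

\end{document}
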